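# A short proof of the Fourier dimension formula for Mandelbrot cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Suomala proved that a Mandelbrot cascade $\mu$ on $[0,1]^d$ with sub-exponential weights satisfies $\dim_F\mu=\min\{2,\dim_2\mu\}$, with an explicit value of $\dim_2\mu$. We give a short, self-contained proof of the whole statement. We expand $\widehat\mu$ in a series whose coefficients are random trigonometric polynomials. One first-moment bound on these polynomials gives the lower bounds for both dimensions, and their periodicity gives the cutoff at 2. The upper bound for $\dim_2\mu$ follows from Jensen's inequality and Fatou's lemma. Only the non-degeneracy condition is assumed on the weights.

## 1. Introduction

### The theorem

Fix integers $d\ge1$ and $b\ge2$. Let $W\ge0$ be a random variable with $\mathbb EW=1$ that satisfies the Kahane–Peyrière non-degeneracy condition [KP]
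$$D:=d-\mathbb E[W\log_bW]>0 .$$
Let $\mathcal D_n$ be the family of cubes $b^{-n}(k+[0,1)^d)$, $k\in\{0,\dots,b^n-1\}^d$. Attach an independent copy $W_Q$ of $W$ to each $Q\in\bigcup_{n\ge1}\mathcal D_n$. Let $\mu_0=\lambda$ be Lebesgue measure on the unit cube, and put $\mu_n=W_Q\,\mu_{n-1}$ on each $Q\in\mathcal D_n$. By martingale convergence, $\mu_n$ almost surely has a weak limit $\mu$, the *cascade measure*.

For a finite measure $\nu$ on $[0,1]^d$, write
$$\widehat\nu(\xi)=\int e^{-2\pi ix\cdot\xi}\,d\nu(x),\qquad I_s(\nu)=\iint|x-y|^{-s}\,d\nu(x)\,d\nu(y).$$
With $\sup\emptyset=0$, its Fourier and correlation dimensions are
$$\dim_F\nu=\sup\{0<s<d:\widehat\nu(\xi)=O(|\xi|^{-s/2})\},\qquad \dim_2\nu=\sup\{0<s<d:I_s(\nu)<\infty\}.$$
For every nonzero $\nu$, this definition of $\dim_2\nu$ agrees with the one by dyadic sums $\sum_Q\nu(Q)^2$; see [HK, Proposition 2.1].

For $p\ge0$ put
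$$\tau(p)=d(p-1)-\log_b\mathbb E[W^p;\,W>0]\in[-\infty,\infty),$$
and let
$$\alpha=\sup_{1\le p\le2}\frac{2\tau(p)}p .$$
Since $\tau(1)=0$ and $\mathbb EW^p\ge1$ for $p\ge1$, we have $0\le\alpha\le d$.

**Theorem.** *Almost surely on $\{\mu\ne0\}$,*
$$\dim_2\mu=\alpha\qquad\text{and}\qquad\dim_F\mu=\min\{2,\alpha\}.$$
*If $\alpha>2$, then moreover $0<\limsup_{|\xi|\to\infty}|\xi|\,|\widehat\mu(\xi)|<\infty$.*

For $b=2$ and sub-exponential $W$, the two equalities are the main theorem of Chen, Li and Suomala [CLS]. They write $\alpha$ as a formula with two cases, which we recover in Section 5.

### Earlier work

The problem goes back to Mandelbrot and Kahane. Shmerkin and Suomala [SS] treated fractal percolation. For general weights the following is known.

* **Chen, Li and Suomala** [CLS] prove the decay by Bernstein's inequality, the Borel–Cantelli lemma and a splitting of frequencies. They derive $\dim_2\mu$ from the multifractal analysis of cascades. They prove $\dim_F\mu\le2$ by showing that a coordinate projection of $\mu$ cannot have a continuous density.
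* **Chen, Han, Qiu and Wang** [CHQW] independently treated $d=1$, assuming that all moments of $W$ are finite and, in one regime, a non-lattice condition. They use vector-valued martingale inequalities and limit theorems for branching random walks.
* **Lin, Qiu and Tan** [LQT] use the vector-valued martingale method to obtain the lower bound for $\dim_F\mu$ for all $d$, assuming $\mathbb EW^{1+\varepsilon}<\infty$.
* **Ryou and Suomala** [RS] give a relatively simple proof for weights with all moments finite. It rests on a concentration inequality for variables with polynomial tails, and uses the known value of $\dim_2\mu$.
* **Cai, Cheng, Fang, Li, Qu and Xiao** [C+] prove both equalities for $d=1$, $b=2$, assuming only $D>0$. Their decay proof uses an $\ell^r$-valued contraction, a mesoscopic decomposition and an iteration over frequency grids. Their upper bound for $\dim_2\mu$ uses a block growth argument and amplification on the tree. They report that a companion paper, which I have not seen, covers all $b$ and $d$ and obtains the cutoff by adapting the argument of [CLS].

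The papers [RS] and [C+] also allow dependent sibling weights and treat cascades on curves. We do not consider those models.

### What is new

The contribution is the proof. The dimension formulas themselves are known. The argument simplifies each of the three parts of the problem.

1. **Both lower bounds come from one estimate**, namely (4) below, which holds at all frequencies at once. We symmetrize before estimating, so exponential moments are taken only of random signs and the tail of $W$ plays no role. There is no truncation, no splitting of frequencies and no vector-valued martingale inequality.
2. **The cutoff at 2 needs no further probability.** When $\alpha>2$, the same estimate shows that $t\,\widehat\mu(te_1)$ is a uniform limit of periodic functions, so it cannot tend to zero. This replaces the whole analysis of projected densities.
3. **The upper bound for $\dim_2\mu$ needs no multifractal analysis.** It uses one step of the cascade recursion and an averaging argument, with no distinction between subcritical, critical and supercritical regimes.

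Beyond the existence of $\mu$, no result about cascades or branching random walks is used. The proof quotes only the textbook identity [M, Theorem 3.10]
$$I_s(\nu)=c_{d,s}\int_{\mathbb R^d}|\widehat\nu(\xi)|^2|\xi|^{s-d}\,d\xi\qquad(0<s<d),\tag{1}$$
valid for all finite compactly supported measures, with $c_{d,s}>0$. In particular, (1) gives $\dim_F\nu\le\dim_2\nu$. Our two lemmas are versions of classical results, and both are proved in full.

## 2. The main estimate

The first lemma is the Salem–Zygmund inequality [SZ; K, Chapter 6], combined with the usual symmetrization.

**Lemma 1.** *Let $M\ge2$ be an integer, and let $a_k$, $k\in\{0,\dots,M-1\}^d$, be independent real random variables with mean zero. Then $P(t)=\sum_ka_ke^{-2\pi ik\cdot t}$ satisfies*
$$\mathbb E\|P\|_\infty\le C_d\sqrt{\ln M}\;\mathbb E\Big(\sum_ka_k^2\Big)^{1/2}.$$

*Proof.* First let $a_k=\varepsilon_kc_k$, where the $\varepsilon_k$ are independent fair signs and the $c_k$ are constants. By homogeneity we may assume $\sum c_k^2=1$. Then $P$ is $\mathbb Z^d$-periodic and $|P(t)-P(t')|\le2\pi dM^{d+1}|t-t'|_\infty$. Hence $\|P\|_\infty\le2\pi d+2Y$, where $Y$ is the largest of the $J=4M^{d(d+1)}$ variables
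$$\pm\operatorname{Re}P(t),\quad\pm\operatorname{Im}P(t),\qquad t\in M^{-d-1}\mathbb Z^d\cap[0,1)^d .$$
Each of these has the form $\sum\varepsilon_k\gamma_k$ with $\sum\gamma_k^2\le1$. Since $\cosh x\le e^{x^2/2}$, for $u>0$ we get
$$e^{u\mathbb EY}\le\mathbb Ee^{uY}\le Je^{u^2/2}.$$
Taking $u=\sqrt{2\ln J}$ gives $\mathbb EY\le\sqrt{2\ln J}$, which settles this case.

In general, let $(\tilde a_k)$ be an independent copy of $(a_k)$, with polynomial $\tilde P$. By Jensen's inequality, $\mathbb E\|P\|_\infty\le\mathbb E\|P-\tilde P\|_\infty$. Multiplying the coefficients $a_k-\tilde a_k$ by independent fair signs does not change their joint law. Apply the first case conditionally on $a$ and $\tilde a$, and use $\mathbb E\|a-\tilde a\|_{\ell^2}\le2\,\mathbb E\|a\|_{\ell^2}$. ∎

Fix $n\ge1$. On the cube $Q=b^{-n}(k+[0,1)^d)$, the signed measure $\mu_n-\mu_{n-1}$ has constant density and total mass
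$$a_k=\mu_{n-1}(Q)\,(W_Q-1).$$
Therefore $\widehat{\mu_n}(\xi)-\widehat{\mu_{n-1}}(\xi)=P_n(b^{-n}\xi)\,\widehat\lambda(b^{-n}\xi)$, where $P_n(t)=\sum_ka_ke^{-2\pi ik\cdot t}$. Put $P_0=1$. By weak convergence,
$$\widehat\mu(\xi)=\sum_{n\ge0}P_n(b^{-n}\xi)\,\widehat\lambda(b^{-n}\xi)\qquad\text{for all }\xi\in\mathbb R^d.\tag{2}$$

Let $A_n=\|P_n\|_\infty$. Given the weights of levels less than $n$, the $a_k$ are independent with mean zero, so Lemma 1 applies conditionally with $M=b^n$. Take $p\in[1,2]$ with $\mathbb EW^p<\infty$. Using $\|a\|_{\ell^2}\le\|a\|_{\ell^p}$, Jensen's inequality and $\mathbb E|W-1|^p\le2^p\,\mathbb EW^p$, we obtain, with $C=C(b,d)$,
$$\begin{aligned}\mathbb EA_n&\le C\sqrt n\,\Big(\sum_k\mathbb E|a_k|^p\Big)^{1/p}\\&=C\sqrt n\,\Big(b^{nd(1-p)}(\mathbb EW^p)^{n-1}\,\mathbb E|W-1|^p\Big)^{1/p}\le2C\sqrt n\;b^{-n\tau(p)/p}.\end{aligned}\tag{3}$$
Optimizing over $p$ gives $\mathbb EA_n\le2C\sqrt n\,b^{-n\alpha/2}$. So the sum $K_s$ below has finite mean when $s<\alpha$. It is nondecreasing in $s$, and hence almost surely
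$$K_s:=\sum_{n\ge0}b^{ns/2}A_n<\infty\qquad\text{for all }s<\alpha.\tag{4}$$

The periodic structure in (2) is used in [SS, CLS] to reduce large frequencies to small ones. Optimizing over moments of order $p\le2$ is also central in [CHQW, LQT, C+].

## 3. Three deterministic consequences

Fix an outcome for which (2) and (4) hold and $\mu\ne0$.

**(a) $\dim_F\mu\ge\min\{2,\alpha\}$.** For $0<s\le2$ and $\xi\neq0$,
$$|\widehat\lambda(\xi)|=\prod_{j=1}^d\Big|\frac{\sin\pi\xi_j}{\pi\xi_j}\Big|\le\min\{1,|\xi|_\infty^{-1}\}\le|\xi|_\infty^{-s/2}.$$
Inserting this in (2) gives
$$|\widehat\mu(\xi)|\le K_s\,|\xi|_\infty^{-s/2}\qquad(0<s\le2,\ s<\alpha).\tag{5}$$

**(b) $\dim_2\mu\ge\alpha$.** Let $0<s<\alpha$. Then $s<d$, so $I_s(\lambda)<\infty$. In the space $L^2(|\xi|^{s-d}d\xi)$, the norm of $\widehat\lambda(b^{-n}\,\cdot)$ is $b^{ns/2}$ times the norm of $\widehat\lambda$. By (1), (2) and the triangle inequality,
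$$I_s(\mu)^{1/2}\le K_s\,I_s(\lambda)^{1/2}<\infty .$$

**(c) If $\alpha>2$, then $0<\limsup_{|\xi|\to\infty}|\xi|\,|\widehat\mu(\xi)|<\infty$.** Finiteness is (5) with $s=2$. For positivity, restrict (2) to the first coordinate axis:
$$g(t):=2\pi it\,\widehat\mu(te_1)=\sum_{n\ge0}b^n\big(1-e^{-2\pi it/b^n}\big)P_n(b^{-n}te_1).$$
The $n$th term has period $b^n$ and is bounded by $2b^nA_n$. Since $K_2<\infty$,
$$|g(t+b^m)-g(t)|\le4\sum_{n>m}b^nA_n\longrightarrow0\qquad(m\to\infty).$$
As $\widehat\mu$ is continuous and $\widehat\mu(0)>0$, there is $t>0$ with $g(t)\ne0$. Then $g(t+b^m)\to g(t)\ne0$, which proves the claim.

## 4. The upper bound for the correlation dimension

The next lemma is a form of the necessary condition for the smoothing transform to have a fixed point, due to Durrett and Liggett [DL] and Liu [L]; see also [AM, Section 6]. We give a direct proof.

**Lemma 2.** *Let $X$ and $T$ be random variables with values in $[0,\infty)$, and let $\mathbb P(X>0)>0$. Suppose that*
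$$X\ge\sum_{i=1}^NT_iX_i,$$
*where the $T_i$ are copies of $T$, the $X_i$ are copies of $X$, and these $2N$ variables are independent. Then $N\,\mathbb E[T^\theta;\,T>0]\le1$ for some $\theta\in[0,1]$.*

*Proof.* Let $\phi(t)=1-\mathbb Ee^{-tX}$. This function is increasing and concave, with $\phi(0)=\phi(0+)=0$ and $0<\phi(t)<1$ for $t>0$. With $y=\mathbb E\phi(tT)$, the hypothesis gives
$$1-\phi(t)\le(1-y)^N\le\frac1{1+Ny}.$$
Rearranging,
$$N\,\mathbb E\,\frac{\phi(tT)}{\phi(t)}\le\frac1{1-\phi(t)}\longrightarrow1\qquad(t\downarrow0).\tag{6}$$
If $\phi$ were a power of $t$, this would be the conclusion. To extract a power we average over scales. Put
$$F_L(u)=\frac1L\int_0^L\frac{\phi(ue^{-x})}{\phi(e^{-x})}\,dx .$$
By (6) and Tonelli's theorem, $\limsup_{L\to\infty}N\,\mathbb EF_L(T)\le1$.

Let $h(x)=-\ln\phi(e^{-x})$ for $x\in\mathbb R$. Since $\phi(t)$ increases and $\phi(t)/t$ decreases, $h$ is nondecreasing and 1-Lipschitz. So there are $L_j\to\infty$ and $\theta\in[0,1]$ with $h(L_j)/L_j\to\theta$. Fix $u=e^a$ with $a\in\mathbb R$. By Jensen's inequality and the Lipschitz bound,
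$$\ln F_L(u)\ge\frac1L\int_0^L\big(h(x)-h(x-a)\big)\,dx=\frac1L\Big(\int_{L-a}^Lh-\int_{-a}^0h\Big)=\frac{a\,h(L)+O(1)}L ,$$
where the $O(1)$ term is bounded independently of $L$. Hence $\liminf_jF_{L_j}(u)\ge u^\theta$ for every $u>0$. Fatou's lemma now gives
$$N\,\mathbb E[T^\theta;\,T>0]\le\liminf_jN\,\mathbb EF_{L_j}(T)\le1.\qquad∎$$

**Proposition 3.** *If $s>0$ and $\mathbb P(\mu\ne0,\ I_s(\mu)<\infty)>0$, then $s\le\alpha$.*

*Proof.* Let $N=b^d$. Splitting the cascade at the first level gives
$$\mu=\sum_{Q\in\mathcal D_1}b^{-d}W_Q\,(S_Q)_*\mu^Q .$$
Here $S_Q$ is the homothety of ratio $1/b$ taking $[0,1)^d$ to $Q$, and $\mu^Q$ is the cascade built from the weights of the proper subcubes of $Q$. The $\mu^Q$ are independent copies of $\mu$, independent of the first-level weights. Dropping the cross terms in the energy, we get
$$I_s(\mu)\ge\sum_{Q\in\mathcal D_1}b^{s-2d}\,W_Q^2\,I_s(\mu^Q),\tag{7}$$
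with the convention $0\cdot\infty=0$.

We first show that $I_s(\mu)<\infty$ almost surely, by the usual Galton–Watson argument. Put
$$q=\mathbb P(\mu=0),\qquad r=\mathbb P(I_s(\mu)<\infty),\qquad f(x)=\big(\mathbb P(W=0)+x\,\mathbb P(W>0)\big)^N .$$
The splitting gives $f(q)=q$, and (7) gives $f(r)\ge r$. Since $f$ is strictly convex and $f(1)=1$, we have $f(x)<x$ for $q<x<1$. By hypothesis $r>q$, so $r=1$.

Lemma 2 now applies to (7), with $X=I_s(\mu)$ and $T=b^{s-2d}W^2$. Writing $p=2\theta\in[0,2]$, its conclusion is $b^{ps/2-\tau(p)}\le1$. Jensen's inequality for the probability measure $W\,d\mathbb P$ gives $\mathbb E[W^p;\,W>0]\ge b^{(p-1)\mathbb E[W\log_bW]}$. Together these say
$$\frac{ps}2\le\tau(p)\le(p-1)D .$$
Since $s>0$ and $D>0$, this forces $p>1$. Therefore $s\le2\tau(p)/p\le\alpha$. ∎

## 5. Conclusion

**Proof of the Theorem.** Apply Proposition 3 to all rational $s>\alpha$. It follows that $\dim_2\mu\le\alpha$ almost surely on $\{\mu\ne0\}$, and (b) gives equality.

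By (a), $\dim_F\mu\ge\min\{2,\alpha\}$. If $\alpha\le2$, the reverse inequality is $\dim_F\mu\le\dim_2\mu$. If $\alpha>2$, it follows from (c), which is also the last assertion of the Theorem. ∎

**The formula of [CLS].** Suppose that $W$ is sub-exponential. Then all its moments are finite, so $\tau$ is smooth and concave on $(0,\infty)$. With $W^{(p)}=W^p/\mathbb EW^p$, differentiation gives
$$p^2\Big(\frac{\tau(p)}p\Big)'=p\tau'(p)-\tau(p)=d-\mathbb E\big[W^{(p)}\log_bW^{(p)}\big].$$
This quantity equals $D>0$ at $p=1$. It is nonincreasing, because its derivative is $p\tau''(p)\le0$. So the supremum defining $\alpha$ is attained at $p=2$ if the quantity is still positive there, and otherwise at a point where it vanishes. That is,
$$\alpha=\begin{cases}d-\log_b\mathbb EW^2,&\text{if }\mathbb E[W^{(2)}\log_bW^{(2)}]<d,\\[6pt]\dfrac{2d(p-1)-2\log_b\mathbb EW^p}{p},&\text{otherwise,}\end{cases}$$
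where in the second case $p\in(1,2]$ solves $\mathbb E[W^{(p)}\log_bW^{(p)}]=d$. For $b=2$ this is exactly the number $\alpha(W)$ of [CLS].
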